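\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
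\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Ravenel's conjecture on Burnside rings\\ for varieties of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Ravenel conjectured that a virtual finite $G$-set vanishes in the $\mathrm{E}(n)$-local stable cohomotopy of $\B G$ if its marks vanish at all subgroups with $n$ generators. We determine the varieties of finite groups for which this is true, at height two for all primes, and at all heights for $p=2$ and for $2p-2>n^2+n$. At large primes and heights above one, they are the varieties with abelian Sylow subgroups. At the prime $3$, the conjecture fails for an elementary abelian group.
\end{abstract}

\section*{Introduction}

A finite set with an action of a finite group $G$ gives a covering of the classifying space $\B G$, and the transfer of this covering is a stable cohomotopy class. This paper is concerned with the information that is left in this class after chromatic localization.

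Let $\A(G)$ be the Burnside ring of $G$, and let $\Loc_n$ be localization with respect to the Johnson--Wilson spectrum $\mathrm{E}(n)$ at a prime $p$. We write $\I_{n,p}(G)$ for the kernel of the localized Segal map
\[
\A(G)\longrightarrow[\,\Sigma^\infty_+\B G\,,\,\Loc_n\Sph\,].
\]
We write $\J_n(G)$ for the ideal of virtual $G$-sets whose $U$-fixed points have virtual cardinality zero whenever $U\leqslant G$ can be generated by $n$ elements. Ravenel asked for a description of the kernel, and he conjectured that
\[
\J_n(G)\subseteq\I_{n,p}(G),
\]
see~\cite[Conjecture~3.3]{Szymik}. Szymik~\cite{Szymik} proved this for $n=0$, and for $n=1$ at odd primes. Building on work of Laitinen~\cite{Laitinen}, he disproved it for the Klein group when $n=1$ and $p=2$. He also pointed out that groups with odd Morava K-theory~\cite{Kriz} stand in the way of his method at higher heights.

Our aim is to find out where the conjecture is true for $n\geqslant2$. A \emph{variety} of finite groups is a class that is closed under subgroups, quotients and finite products. The main result, Theorem~\ref{thm:main}, is the following classification. \emph{Let $n\geqslant2$, and assume that $n=2$, or $p=2$, or $2p-2>n^2+n$. Consider a variety which contains a group of order divisible by $p$. The conjecture holds for all of its members if and only if $2p-2>n^2+n$ and their Sylow $p$-subgroups are abelian.} At height two, this leaves no case open. If all primes are taken at once, then the conjecture holds at that height for a variety exactly when its members have order prime to $6$ and abelian Sylow subgroups.

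The classification is assembled from four theorems. After some preparations in Section~\ref{sec:prelim}, we compute $\I_{n,p}(G)$ in Section~\ref{sec:positive} for all groups with abelian Sylow $p$-subgroups and all $n$ with $2p-2>n^2+n$. The conjecture holds in these cases. In Section~\ref{sec:classtwo}, we show that it fails at every odd prime and every height $n\geqslant2$ within the smallest non-abelian variety of $p$-groups, that of exponent $p$ and class two. This remains so if $\J_n$ is replaced by any $\J_N$. Section~\ref{sec:two} settles the prime $2$ for each individual group and each height $n\geqslant1$: the conjecture holds if and only if every $2$-subgroup has $n$ generators. In Section~\ref{sec:three}, we show that it fails at height two for the elementary abelian group of order $3^8$. The obstruction is the class $\beta^4$ in higher real K-theory. Hence the bound in Section~\ref{sec:positive} is sharp for $n=2$, as it is for $n=1$. Section~\ref{sec:varieties} puts the pieces together.

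The main tools are the character theory of Hopkins, Kuhn and Ravenel~\cite{HKR} and the $\K(n)$-local self-duality of $\B G$, in the form given by Strickland~\cite{Strickland}. Section~\ref{sec:positive} adapts the familiar sparseness argument at large primes~\cite{HoveySadofsky},~\cite{Pstragowski}. Section~\ref{sec:two} rests on a computation by Carmeli and Yuan~\cite{CarmeliYuan}. Section~\ref{sec:three} uses the Hopkins--Miller calculations as presented in~\cite{HMS}, and the simplest case of the chromatic Fourier transform~\cite{HopkinsLurie},~\cite{BCSY}.

One range is not settled here. If $n\geqslant3$ and $p$ is odd with $2p-2\leqslant n^2+n$, we prove that abelian Sylow subgroups are necessary, but we do not know whether they are sufficient.

\section{Burnside rings, transfers and characters}\label{sec:prelim}

Throughout, $p$ is a prime and $n\geqslant1$.

\subsection{The two filtrations}

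For a subgroup $U\leqslant G$, the mark $\Phi^U\colon\A(G)\to\ZZ$ counts the $U$-fixed points. The ideal $\J_n(G)$ is the common kernel of the marks at the subgroups with $n$ generators.

\begin{definition}
A finite group $G$ \emph{satisfies the conjecture at $(n,p)$} if $\J_n(G)\subseteq\I_{n,p}(G)$.
\end{definition}

We will use the following elementary facts. There are inclusions $\I_{n,p}(G)\subseteq\I_{n-1,p}(G)$, and $\I_{n,p}(G)$ maps to zero in $R^0(\B G)$ for every $\Loc_n$-local ring spectrum $R$. By the usual transfer argument, an element lies in $\I_{n,p}(G)$ if and only if its restriction to a Sylow $p$-subgroup $P$ lies in $\I_{n,p}(P)$. Restriction along any homomorphism preserves both $\I_{n,p}$ and $\J_n$, so that the conjecture passes from a group to its retracts. Finally, induction from a subgroup preserves $\J_n$, because the mark of an induced set at $U$ is a sum of marks at conjugates of $U$.

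\subsection{Transfers along arbitrary homomorphisms}\label{sec:transfers}

We recall the following from~\cite{Strickland}, see also~\cite{HopkinsLurie}. Let $R$ be a $\K(n)$-local homotopy commutative ring spectrum. Every map $f\colon X\to X'$ between classifying spaces of finite groupoids has a transfer $f_!\colon R^X\to R^{X'}$, which is the classical one if $f$ is a covering. Transfers are compatible with compositions, products and homotopy pullbacks, and they satisfy the projection formula.

We write $\int_G$ for the transfer along $\B G\to\ast$, and $|\B G|=\int_G1\in\pi_0R$. The pairing
\[
\langle a,b\rangle=\int_Gab
\]
comes from a self-duality of $\Loc_{\K(n)}\Sigma^\infty_+\B G$, and $f_!$ is adjoint to $f^*$ with respect to it. In particular, it is non-degenerate on $\K(n)^*(\B G)$. The Segal map sends $[G/H]$ to the transfer of $1$ from $\B H$, so that
\begin{equation}\label{eq:integral}
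\int_G[G/H]\cdot a=\int_Ha|_H\qquad\text{for all }a\in R^*(\B G).
\end{equation}

\subsection{Characters}\label{sec:characters}

Let $E$ be a Lubin--Tate spectrum of height $n$ or the completed Johnson--Wilson spectrum $\widehat{\mathrm{E}(n)}$, and let $P$ be an abelian $p$-group. By~\cite{HKR}, the $E^*$-module $E^*(\B P)$ is finitely generated and free. After an injective extension of scalars, it becomes the ring of functions on $\Hom(\ZZ_p^n,P)$. The character of $x\in\A(P)$ sends a homomorphism to the mark of $x$ at its image. Therefore
\begin{equation}\label{eq:kernel}
\J_n(P)=\ker\big(\A(P)\to E^0(\B P)\big).
\end{equation}
In terms of characters, $\int_P$ is the sum of all values divided by $|P|$, see~\cite{Strickland}.

\section{Positive results for abelian Sylow subgroups}\label{sec:positive}

In this section, $E=\widehat{\mathrm{E}(n)}$ and $q=2p-2$. The ring $E_*$ is a Landweber exact $\ZZ_p$-algebra of height $n$, concentrated in degrees divisible by $q$. We put $v_0=p$ and $\mathfrak a_j=(v_0,\dots,v_{j-1})$. The group $\mu\subseteq\ZZ_p^\times$ of $(p-1)$-st roots of unity acts on each abelian $p$-group by power maps. The cohomology of such a group is not concentrated in degrees divisible by $q$. However, its $\mu$-invariant part is, and this part receives the Burnside ring.

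\subsection{Sparseness}

\begin{lemma}\label{lem:sparse}
Let $M$ be an $E$-module spectrum such that $M_*$ is flat over $E_*$ and concentrated in degrees divisible by $q$. For every abelian $p$-group $P$, the $\mu$-invariants of $M^*(\B P)$ are concentrated in degrees divisible by $q$.
\end{lemma}

\begin{proof}
Call an $E$-module spectrum $M$ regular if $v_j$ is injective on $M^*/\mathfrak a_j$ for $0\leqslant j\leqslant n$. Flatness implies regularity. Modulo $\mathfrak a_j$, the lowest coefficient of the series $[p^k](y)$ is a unit times a power of $v_j$. If $M$ is regular, multiplication by this series is therefore injective on $(M^*/\mathfrak a_j)[[y]]$. For $j=0$, the Gysin sequence now gives
\[
M^*(\B C_{p^k})=M^*[[y]]/[p^k](y).
\]
The function spectrum $M^{\B C_{p^k}}$ is again regular. To see this, suppose that $j<n$ and $v_jf=[p^k](y)g$ in $(M^*/\mathfrak a_j)[[y]]$. Reduction modulo $v_j$ shows that $g=v_jg'$, and then $f=[p^k](y)g'$. The element $v_n$ is invertible. By induction on the number of factors in $P=\prod_iC_{p^{k_i}}$, we obtain
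\[
M^*(\B P)=M^*[[y_1,\dots,y_r]]/([p^{k_1}](y_1),\dots,[p^{k_r}](y_r)).
\]
An element $t\in\mu$ acts by the substitution $y_i\mapsto[t](y_i)$, and $[t](y)=ty$ because the formal group law is $p$-typical. As $p-1$ is invertible, every invariant class is represented by an invariant power series. Such a series only involves monomials whose cohomological degree is divisible by $q$.
\end{proof}

\begin{proposition}\label{prop:injective}
If $2p-2>n^2+n$ and $P$ is an abelian $p$-group, then the map $(\Loc_n\Sph)^0(\B P)\to E^0(\B P)$ is injective on $\mu$-invariants.
\end{proposition}

\begin{proof}
Let $F$ be the fibre of $\Loc_n\Sph\to E$, and consider the Adams tower
\[
\dots\longrightarrow F^{\wedge2}\longrightarrow F\longrightarrow\Loc_n\Sph,
\]
whose cofibres are the spectra $E\wedge F^{\wedge s}$. The module $E_*(\Sigma F)$ is a summand of $E_*E$. It is therefore flat and concentrated in degrees divisible by $q$, and Lemma~\ref{lem:sparse} applies to $M=\Sigma^sE\wedge F^{\wedge s}$. It shows that $(E\wedge F^{\wedge s})^0(\B P)$ has no invariants for $0<s<q$. Since taking invariants is exact, an invariant class which vanishes in $E^0(\B P)$ lifts to $F^{\wedge q}$.

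The hypothesis implies $p>n+1$. For such primes, the category of $E_*E$-comodules has injective dimension $n^2+n$, see~\cite[Theorem~5.1]{HoveySadofsky} and~\cite[Theorem~2.4]{Pstragowski}. Thus $\Loc_n\Sph$ has an Adams resolution of that length by spectra with injective homology, and any composite of more than $n^2+n$ maps that vanish in $E$-homology, with target $\Loc_n\Sph$, is null. The map $F^{\wedge q}\to\Loc_n\Sph$ is such a composite.
\end{proof}

\subsection{The chromatic ideals}

\begin{theorem}\label{thm:abelian}
Assume that $2p-2>n^2+n$ and that the Sylow $p$-subgroups of $G$ are abelian. Then $\I_{n,p}(G)$ consists of the elements $x\in\A(G)$ with $\Phi^U(x)=0$ for all $p$-subgroups $U$ that can be generated by $n$ elements. In particular, $G$ satisfies the conjecture at $(n,p)$.
\end{theorem}

\begin{proof}
Both conditions on $x$ only depend on its restriction to a Sylow $p$-subgroup $P$, so we may assume $G=P$. Power maps preserve every subgroup of $P$, and hence $\mu$ acts trivially on $\A(P)$. The result follows from Proposition~\ref{prop:injective} and~\eqref{eq:kernel}.
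\end{proof}

\section{Groups of exponent \texorpdfstring{$p$}{p} and class two}\label{sec:classtwo}

In this section, $p$ is odd, $N\geqslant1$ is an integer, and ordinary cohomology has coefficients in $\FF_p$. We write $\beta$ for the Bockstein.

Let $V$ be a finite-dimensional $\FF_p$-vector space, and let $Q$ be a space of alternating bilinear forms on $V$. The set $V\times Q^*$ is a group under
\[
(v,z)(v',z')=(v+v',z+z'+\operatorname{ev}_{v,v'}),\qquad\operatorname{ev}_{v,v'}(\kappa)=\kappa(v,v').
\]
We denote it by $H(V,Q)$. It has exponent $p$ and class at most two. Any alternating form $c$ on $V$ is a $2$-cocycle, and we also write $c$ for its class in $\Ho^2(H(V,Q))$. This class is a sum of products of classes of degree one, so that $c^p=0$.

\begin{definition}
An alternating form $c$ on $V$ is \emph{$N$-locally in $Q$} if on each subspace of dimension at most $N$ it agrees with some member of $Q$.
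\end{definition}

\subsection{From alternating forms to virtual sets}

The next lemma is a case of Tamanoi's results~\cite{Tamanoi} on the Thom map.

\begin{lemma}\label{lem:theta}
For $n\geqslant2$, there is a reduced class $\theta\in\K(n)^{2p+2}(K(\FF_p,2))$ such that $c^*\theta\neq0$ for every space $X$ and every $c\in\Ho^2(X)$ with $\beta\mathrm P^1\beta c\neq0$.
\end{lemma}

\begin{proof}
Let $\iota$ be the fundamental class. Apply the boundary maps $\Ho\FF_p\to\Sigma\Ho\ZZ_{(p)}\to\Sigma^{2p}\mathrm{BP}\langle1\rangle$ to it. The result is a class in $\mathrm{BP}\langle1\rangle^{2p+2}$ which reduces to a unit multiple of $Q_1Q_0\iota=-\beta\mathrm P^1\beta\iota$. By Wilson's splitting theorem~\cite{Wilson}, the map $\mathrm{BP}^k\to\mathrm{BP}\langle1\rangle^k$ is surjective on spaces for $k\leqslant2p+2$. Let $\theta$ be the image in Morava K-theory of a lift. In the Atiyah--Hirzebruch spectral sequence, $c^*\theta$ is represented by a unit multiple of $\beta\mathrm P^1\beta c$ in filtration $2p+2$. No differential can hit this class, because the shortest ones have length $2p^n-1>2p+2$.
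\end{proof}

We now use a classical source of Gassmann triples: two complements in a semidirect product that differ by a locally trivial cocycle.

\begin{proposition}\label{prop:gassmann}
Suppose that $c$ is $N$-locally in $Q$, and that $\beta\mathrm P^1\beta c\neq0$ in the cohomology of $H=H(V,Q)$. Then there are a group $G$ of exponent $p$ and class at most two and an element of $\J_N(G)$ whose image in $\K(n)^0(\B G)$ is non-zero for all $n\geqslant2$.
\end{proposition}

\begin{proof}
Let $\widetilde M$ be the space of functions $H\to\FF_p$ of the form
\[
f(v,z)=z(\kappa)+\tfrac12s(v,v)+\lambda(v)+a,
\]
where $\kappa\in Q$, where $s$ is a symmetric bilinear form, $\lambda\in V^*$ and $a\in\FF_p$. The group $H$ acts by $(hf)(g)=f(gh)$. If $h$ has image $w$ in $V$, then
\begin{equation}\label{eq:difference}
(hf-f)(v,z)=\kappa(v,w)+s(v,w)+\text{constant}.
\end{equation}
Let $M$ be the quotient of $\widetilde M$ by the constants, and put $G=M\rtimes H$. By~\eqref{eq:difference}, the subgroup $V^*\times Q^*$ is central with abelian quotient. As $p$ is odd and $G$ is generated by elements of order $p$, it has exponent $p$.

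The formula $u(h)=c(-,w)$ defines a homomorphism from $H$ to the trivial submodule $V^*\subseteq M$. We obtain two sections $s_0(h)=(0,h)$ and $s_1(h)=(u(h),h)$ of the projection $\operatorname{pr}\colon G\to H$, and we set
\[
x=[G/s_0H]-[G/s_1H].
\]

Let $U\subseteq V$ have dimension at most $N$, and let $H_U$ be its preimage in $H$. Choose $\kappa\in Q$ which agrees with $c$ on $U$. The restriction of $c-\kappa$ to $V\times U$ vanishes on $U\times U$, so it extends to a symmetric form $s$ on $V$. By~\eqref{eq:difference}, the cocycle $u$ is a coboundary on $H_U$. Hence $s_0H_U$ and $s_1H_U$ are conjugate in $G_U=M\rtimes H_U$. The restriction of $G/s_iH$ to $G_U$ is $G_U/s_iH_U$, so that $x$ restricts to zero there. Every subgroup of $G$ with $N$ generators lies in some $G_U$, and this proves $x\in\J_N(G)$.

Let $e\in\Ho^2(G)$ classify the central extension $\widetilde M\rtimes H\to G$. Clearly $s_0^*e=0$. If $h$ and $h'$ have images $w$ and $w'$ in $V$, then
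\[
u(h)+h\,u(h')-u(hh')=c(w,w')
\]
in $\widetilde M$, so that $s_1^*e=c$. By Lemma~\ref{lem:theta} and non-degeneracy, there is a class $b\in\K(n)^*(\B H)$ with $\int_Hc^*\theta\cdot b\neq0$. Now~\eqref{eq:integral} gives
\[
\int_Gx\cdot e^*\theta\cdot\operatorname{pr}^*b=-\int_Hc^*\theta\cdot b\neq0.\qedhere
\]
\end{proof}

\subsection{A form that is locally trivial}

Put $d=4p+2$, $m=d(d+1)$ and $r=mN$. It is essential that $m$ does not depend on $r$.

Let $V_0=W_1\oplus\dots\oplus W_r$ be a sum of planes, and let $c_i$ be the determinant of $W_i$, regarded as a form on $V_0$. Let $Q_0$ be the space of all alternating forms on $V_0$ which restrict to zero on each $W_i$. The group $H_0=H(V_0,Q_0)$ contains each $W_i$ as a subgroup.

On $V=V_0^m$, let $C_i$ be the sum of the $m$ pullbacks of $c_i$ along the projections to $V_0$. Let $Q$ be spanned by the $m$ pullbacks of $Q_0$ and by the differences $C_i-C_r$. Finally, put $c=C_r$ and $H=H(V,Q)$.

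\begin{lemma}\label{lem:local}
The form $c$ is $N$-locally in $Q$.
\end{lemma}

\begin{proof}
Let $\dim U\leqslant N$. By linear algebra, it suffices to show that every $\xi\in\Lambda^2U$ which is annihilated by $Q$ is annihilated by $c$. Each of the $m$ images of $\xi$ in $\Lambda^2V_0$ is annihilated by $Q_0$, so that it lies in $\bigoplus_i\Lambda^2W_i$. Its rank is twice the number of its non-zero components, and this rank is at most $N$. Since $mN/2<r$, there is an index $i$ for which the $i$-th components of all $m$ images vanish. Then $c(\xi)=C_i(\xi)=0$.
\end{proof}

\subsection{Its cohomology class}

By Cartan's calculation, $\Ho^*(K(\FF_p^r,2))$ is free graded commutative on primitive generators. Those of degree at most $d$ are
\begin{equation}\label{eq:generators}
\iota_i,\quad\beta\iota_i,\quad\mathrm P^1\beta\iota_i,\quad\beta\mathrm P^1\beta\iota_i\qquad(1\leqslant i\leqslant r),
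\end{equation}
since the next ones have degree $2p^2+1>d$. Let $\mathcal H$ be the quotient Hopf algebra by the classes $\iota_i^p$. The classes $c_i$ define a ring map from $\mathcal H$ to $D=\Ho^*(H_0)$. The classes $C_i$ then define the diagonal $\mathcal H$-module structure on $\Ho^*(H_0^m)=D^{\otimes m}$.

We say that a non-negatively graded module is \emph{$d$-free} if it receives a map from a free module that is bijective in degrees at most $d$.

\begin{lemma}\label{lem:free}
The $\mathcal H$-module $D^{\otimes m}$ is $d$-free.
\end{lemma}

\begin{proof}
A decomposable primitive of $\mathcal H$ is a $p$-th power~\cite{MilnorMoore}, and $\mathcal H$ has no non-zero $p$-th powers in degrees from $1$ to $d$. The primitives in this range are thus spanned by~\eqref{eq:generators}. They inject into $D$. Indeed, write $\Ho^*(W_i)=\Lambda(x,x')\otimes\FF_p[y,y']$. On the subgroup $W_i$, the generators with an index other than $i$ vanish, and those with index $i$ become unit multiples of
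\[
xx',\quad yx'-xy',\quad y^px'-xy'^p,\quad y^py'-yy'^p.
\]
Dually, the image of $\Ho_*(H_0)$ generates the dual algebra of $\mathcal H$ in degrees at most $d$. This image contains $1$, so that products of exactly $d$ factors span in these degrees. In other words, the map from $\mathcal H$ to $D'=D^{\otimes d}$ is injective in degrees at most $d$.

Its cokernel $D''$ is concentrated in positive degrees. For $0\leqslant j\leqslant d$, the sequence
\[
0\to D''^{\otimes j}\otimes\mathcal H\otimes D'^{\otimes(d-j)}\to D''^{\otimes j}\otimes D'^{\otimes(d+1-j)}\to D''^{\otimes(j+1)}\otimes D'^{\otimes(d-j)}\to0
\]
is exact in degrees at most $d$. The left hand term is free, because $\mathcal H$ is a Hopf algebra. The module $D''^{\otimes(d+1)}$ vanishes in degrees at most $d$. By descending induction on $j$, all middle terms are $d$-free. For $j=0$, this is the claim.
\end{proof}

\begin{proposition}\label{prop:nonzero}
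The class $\beta\mathrm P^1\beta c$ is non-zero in $\Ho^{2p+2}(H)$.
\end{proposition}

\begin{proof}
The space $\B H$ is the fibre of the map from $\B H_0^m$ to $X=K(\FF_p^{r-1},2)$ that is given by the classes $C_i-C_r$. The Eilenberg--Moore spectral sequence~\cite{Smith} of this fibration is multiplicative. It starts with the groups
\[
\Tor^{\Ho^*X}_{s,t}(D^{\otimes m},\FF_p),
\]
and $d_k$ lowers $s$ by $k$ and the internal degree $t$ by $k-1$.

A change of coordinates gives $\mathcal H=\mathcal H'\otimes\mathcal H''$. Here $\mathcal H'$ is the quotient of $\Ho^*X$ by the $p$-th powers of the fundamental classes, and $\mathcal H''=\Ho^*(K(\FF_p,2))/(\iota_r^p)$. The $p$-th powers form a regular sequence, so that $\Tor^{\Ho^*X}(\mathcal H',\FF_p)$ is an exterior algebra on classes with $s=1$. By Lemma~\ref{lem:free}, the product map
\[
\Tor^{\Ho^*X}(\mathcal H',\FF_p)\otimes\Tor_0^{\Ho^*X}(D^{\otimes m},\FF_p)\longrightarrow\Tor^{\Ho^*X}(D^{\otimes m},\FF_p)
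\]
is bijective for $t\leqslant d$, and $\mathcal H''$ injects into $\Tor_0$ in this range. Classes with $s\leqslant1$ are permanent cycles. Hence so are all classes with $t\leqslant d$.

The class $\beta\mathrm P^1\beta\iota_r$ is non-zero in $\Tor_{0,2p+2}$. A differential that hits it starts in $\Tor_{k,2p+1+k}$. As $X$ is simply connected, this group vanishes unless $2p+1+k\geqslant2k$. In that case its internal degree is at most $4p+2=d$, and it supports no differential. The class therefore survives, and the edge homomorphism sends it to $\beta\mathrm P^1\beta c$.
\end{proof}

Proposition~\ref{prop:gassmann}, Lemma~\ref{lem:local} and Proposition~\ref{prop:nonzero} together give the following.

\begin{theorem}\label{thm:classtwo}
For every odd prime $p$ and every $N$, there are a finite group $G$ of exponent $p$ and class at most two and an element of $\J_N(G)$ which is non-zero in $\K(n)^0(\B G)$ for all $n\geqslant2$. In particular, $\J_N(G)\not\subseteq\I_{n,p}(G)$ for all $n\geqslant2$.\qed
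\end{theorem}

\section{The prime \texorpdfstring{$2$}{2}}\label{sec:two}

At $p=2$, we have $\pi_0\Loc_{\K(1)}\Sph=\ZZ_2[\varepsilon]/(2\varepsilon,\varepsilon^2)$. Carmeli and Yuan~\cite{CarmeliYuan} have shown that
\begin{equation}\label{eq:CY}
|\B P|=1+\log_2|P|\cdot\varepsilon
\end{equation}
in this ring, for every finite $2$-group $P$. This is enough to decide the conjecture for all groups and all heights.

\begin{theorem}\label{thm:two}
Let $n\geqslant1$. A finite group $G$ satisfies the conjecture at $(n,2)$ if and only if each of its $2$-subgroups can be generated by $n$ elements. If this is not the case, then $\J_n(G)$ is not even contained in $\I_{1,2}(G)$.
\end{theorem}

\begin{proof}
If all $2$-subgroups have $n$ generators, then $\J_n(G)$ restricts to zero in the Burnside ring of a Sylow $2$-subgroup, and the conjecture holds.

Otherwise, some $2$-subgroup $T$ maps onto $V=\FF_2^k$ with $k=n+1\geqslant2$. For a subspace $W\subseteq V$ of codimension $j$, let $T_W$ be its preimage in $T$, and put $a_W=(-1)^j2^{(j-1)(j-2)/2}$. We use the identity
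\[
\sum_j(-1)^j\,2^{j(j-1)/2}\binom lj_{\!2}t^j=\prod_{i=0}^{l-1}(1-2^it)
\]
for Gaussian binomial coefficients. For $t=1$, it shows that the mark of $\sum_Wa_W[V/W]$ vanishes at every subspace of codimension $l>0$. After inflation and induction, we obtain
\[
x=\sum_Wa_W[G/T_W]\in\J_n(G).
\]
For $t=1/2$ and $l=k$, the identity shows that $\sum_Wa_W=0$. By~\eqref{eq:integral} and~\eqref{eq:CY},
\[
\int_Gx=\sum_Wa_W|\B T_W|=\Big(\sum_Wa_W\operatorname{codim}W\Big)\varepsilon.
\]
The odd summands on the right are those of the $2^k-1$ hyperplanes. Hence $\int_Gx=\varepsilon\neq0$, and $x$ is not in $\I_{1,2}(G)$.
\end{proof}

\begin{example}
For $n=1$ and the Klein group, $x$ is Szymik's counterexample up to sign. For the dihedral group of order $8$ and $T=G$, it is the inflation of that element. The calculation shows that the inflation is again essential, contrary to the last example in~\cite[Section~5]{Szymik}.
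\end{example}

\begin{remark}
For abelian groups, torsion that comes from Brauer relations also appears in Li's computation~\cite{Li} of the $\mathrm{KU}_G/2$-local equivariant sphere.
\end{remark}

\section{The prime \texorpdfstring{$3$}{3}}\label{sec:three}

In this section, $p=3$ and $n=2$. By~\eqref{eq:kernel}, Lubin--Tate theory cannot detect a counterexample for an abelian group, so we pass to its homotopy fixed points. The counterexample will be the trace of an operator whose eigenvalues are proportional to the three cube roots of unity. This trace vanishes on characters, but not in homotopy.

\subsection{Higher real K-theory}

Let $E$ be the Lubin--Tate spectrum of the Honda formal group of height two over $\FF_9$, and let $\mm$ be the maximal ideal of $E_0=\pi_0E$. Choose a subgroup $C=\langle\sigma\rangle$ of order $3$ in the automorphism group of the formal group, and put $R=E^{\mathrm hC}$. There is a transfer $\Tr\colon E\to R$, a map of $R$-modules whose composite with $R\to E$ is $1+\sigma+\sigma^2$.

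We need the following facts from~\cite{HMS}. The map $R\to E$ is a faithful Galois extension, and every invertible $R$-module is a suspension of $R$. By work of Hopkins and Miller,
\[
\widehat\Ho^*(C;\pi_*E)=\FF_9[\alpha,\beta^{\pm1},\delta^{\pm1}]/(\alpha^2),
\]
with $\alpha$, $\beta$ and $\delta$ in bidegrees $(1,4)$, $(2,12)$ and $(0,6)$. In the homotopy fixed point and Tate spectral sequences, $\alpha$, $\beta$ and $\delta^3$ are permanent cycles. Up to units, the differentials are generated by
\[
d_5(\delta)=\alpha\beta^2\delta^{-3}\qquad\text{and}\qquad d_9(\alpha\delta^8)=\beta^5.
\]
The classes of positive filtration in the even homotopy groups of $R$ are therefore spanned by the $\beta^i\delta^{3k}$ with $1\leqslant i\leqslant4$. Their degrees are $10$, $2$, $12$ and $4$ modulo $18$. In particular, $\pi_0R$ embeds into $E_0$.

\begin{lemma}\label{lem:transfer}
Let $w\in\pi_tE$ be a unit with $(1+\sigma+\sigma^2)w=0$. Then $t\equiv4$ modulo $6$. If $t\equiv4$ modulo $18$, then $\Tr(w)\neq0$ in $\pi_tR$.
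\end{lemma}

\begin{proof}
The group $C$ acts trivially on the line $\pi_tE/\mm$, so $w$ is not in the image of $\sigma-1$. It represents a non-zero multiple of some $\alpha\beta^{-1}\delta^k$ in $\widehat\Ho^{-1}$, and $t=6k-8$. If $t\equiv4$ modulo $18$, then $k\equiv8$ modulo $3$, and this class supports a non-zero $d_9$ with target $\beta^4\delta^{k-8}$.

The Tate spectral sequence comes from a filtration whose zeroth stage is $R$ and whose first stage is the cofibre of $\Tr$, see~\cite{GreenleesMay}. If $\Tr(w)$ were zero, then $w$ would lift to the first stage and be a permanent cycle.
\end{proof}

\subsection{Elementary maps}

From now on, all maps and smash products are those of $R$-modules. For an elementary abelian $3$-group $V$, the $E$-module $E\wedge R^{\B V}=E^{\B V}$ is finite free. Thus $R^{\B V}$ is dualizable, and $R^{\B V}\wedge R^{\B V'}=R^{\B(V\times V')}$. It is self-dual by Section~\ref{sec:transfers}, and we write $f^\dagger$ for the adjoint of $f$. For a retract $M$ of $R^{\B V}$, we put $M_0=\pi_0(E\wedge M)$. This is a free $E_0$-module with a semilinear action of $C$.

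Let $\Omega$ be an algebraic closure of the fraction field of $E_0$. By Section~\ref{sec:characters}, we can identify $\Omega\otimes E^0(\B\FF_3^k)$ with the space of functions of $k$ vectors in the plane $W=\FF_3^2$. The pairing becomes
\[
\langle f,g\rangle=3^{-k}\sum_{a\in W^k}f(a)g(a).
\]
The \emph{character} of a map $M\to M'$ is the induced map $\Omega\otimes M_0\to\Omega\otimes M'_0$ between spaces of functions. It determines the map $M_0\to M_0'$.

\begin{definition}
A map $R^{\B V}\to R^{\B V'}$ is \emph{elementary} if it is a $\ZZ_{(3)}$-linear combination of maps $g_!f^*$, for homomorphisms $f\colon U\to V$ and $g\colon U\to V'$ of elementary abelian $3$-groups.
\end{definition}

The homotopy pullback of $\B U\to\B V'\leftarrow\B U'$ is a disjoint union of copies of $\B(U\times_{V'}U')$. Hence elementary maps are closed under composition. They are also closed under smash products and adjoints, and they include the units and counits of the self-dualities. Categories of this kind were studied by Knop~\cite{Knop}. We use the same word for maps between retracts that are cut out by elementary idempotents.

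\begin{lemma}\label{lem:burnside}
If there is a non-zero elementary map $R^{\B V}\to R$ with character zero, then $V$ does not satisfy the conjecture at $(2,3)$.
\end{lemma}

\begin{proof}
Since $\pi_0R$ embeds into $E_0$, we have $|\B\FF_3^k|=3^k$ in $\pi_0R$. Therefore $g_!(1)=|\ker g|\cdot[V/g(U)]$ for any $g\colon U\to V$. After multiplication by an integer prime to $3$, the adjoint of the given map is thus the image of some $x\in\A(V)$ in $R^0(\B V)$. This $x$ is not in $\I_{2,3}(V)$, but it lies in $\J_2(V)$ by~\eqref{eq:kernel}.
\end{proof}

\subsection{A summand of rank three}

The part of $R^{\B\FF_3}$ which is invariant under $-1$ contains the classes $1$ and $[\FF_3/0]$. Their Gram matrix $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ is invertible over $\ZZ_{(3)}$. Their orthogonal complement $Y$ in the invariant part is therefore cut out by a self-adjoint elementary idempotent. The space $\Omega\otimes Y_0$ consists of the even functions on $W$ which vanish at $0$ and have sum zero.

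\begin{lemma}\label{lem:trace}
The $\FF_9[C]$-module $Y_0/\mm$ is free of rank one. Let $t$ be even, and let $\phi\colon\Sigma^tY\to Y$ be a map. Its effect on $Y_0/\mm$ is an element of $\FF_9[C]$, well defined up to a non-zero scalar. If the coefficient of $1\in C$ in this element is non-zero, then $\trace(\phi)=\Tr(w)$ for a unit $w\in\pi_tE$.
\end{lemma}

\begin{proof}
We have $E^0(\B\FF_3)/\mm=\FF_9[y]/(y^9)$, where $-1$ acts by $y\mapsto-y$, and $[\FF_3/0]$ is a unit multiple of $y^8$. Pairing with this class is evaluation at $y=0$. So $Y_0/\mm$ is isomorphic to the even part of $(y^2)/(y^8)$, with basis $y^2,y^4,y^6$. The equation $(\sigma-1)^2=-3\sigma$ in the endomorphism ring of the formal group shows that $\sigma-1$ has height one. Thus $\sigma(y)=y+ay^3+\dots$ with $a\neq0$. It follows that $(\sigma-1)^2y^2=8a^2y^6\neq0$ in $Y_0/\mm$, which proves freeness.

Choose $v\in Y_0$ such that $v,\sigma v,\sigma^2v$ is a basis, and let $\rho$ be the projection onto the first basis vector. The sum of the three conjugates of $\rho$ is the identity. So $u=\Tr(\rho)$ is a self-map of $Y$ which induces the identity on $Y_0$, and it is an equivalence because the Galois extension is faithful. Naturality of the transfer gives
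\[
\phi=u\circ(u^{-1}\phi)=\Tr\big(\rho\circ(E\wedge\phi)\big).
\]
Hence $\trace(\phi)=\Tr(w)$ for $w=\trace(\rho\circ(E\wedge\phi))$. This is the diagonal matrix entry of $\phi$ at $v$, and modulo $\mm$ it is the coefficient of $1$.
\end{proof}

\subsection{Functions on the plane}

The four lines in $W$ can be split into two pairs in three ways. For a basis $(b,c)$ of $W$, let $\pi(b,c)$ be the splitting that pairs the line of $b$ with the line of $c$. The transvections $v\mapsto v+\det(v,c)c$ with $c\neq0$ are conjugate in $\mathrm{SL}(W)$, and they all induce the same cyclic permutation of the splittings. We label the splittings by $\ZZ/3$ in such a way that this permutation adds $1$. Then
\begin{equation}\label{eq:shear}
\pi(b\pm c,c)=\pi(b,c)\pm\det(b,c).
\end{equation}

Let $\Delta(b,c)\in\{0,1,-1\}$ be the integer which represents $\det(b,c)$. For $i\in\ZZ/3$, let $e_i$ be a function on $W$ which is $0$ at the origin, and otherwise is $1$ on one pair of lines of the $i$-th splitting and $-1$ on the other pair. Let $t_i(b,c)$ be $\Delta(b,c)$ if $(b,c)$ is a basis with $\pi(b,c)=i$, and zero otherwise. Finally, put $e_i'(b,c)=e_i(b)t_i(b,c)$. We have $\Delta=t_0+t_1+t_2$ and
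\[
\langle e_i,e_i\rangle=\tfrac83,\qquad\langle t_i,t_i\rangle=\langle e_i',e_i'\rangle=\tfrac{16}9.
\]
The $e_i$ form an orthogonal basis of $\mathcal Y=\Omega\otimes Y_0$. Let $\mathcal T$ and $\mathcal Y'$ be the spans of the $t_i$ and of the $e'_i$. These six functions form an orthogonal basis of the space of antisymmetric functions that are odd in each variable. The substitution $(b,c)\mapsto(b+c,b-c)$ is $1$ on $\mathcal T$ and $-1$ on $\mathcal Y'$. The orthogonal projections onto $\mathcal T$ and $\mathcal Y'$ are therefore characters of elementary self-maps of
\[
Z=R^{\B\FF_3^2}.
\]

\begin{lemma}\label{lem:determinant}
There is an elementary map $Y\to Y\wedge Z\wedge Z$ whose character is $f\mapsto3f\otimes\Delta\otimes\Delta$.
\end{lemma}

\begin{proof}
We first describe two maps $\gamma_1,\gamma_2\colon\mathcal Y'\to\mathcal Y\otimes\mathcal T$. Extended by zero on the orthogonal complement, both are characters of elementary maps.

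Consider $f\otimes g\mapsto f(b)g(b,c)$, followed by the projection to $\mathcal Y'$. It sends $e_i\otimes t_i$ to $e_i'$. For $i\neq j$ it sends $e_i\otimes t_j$ to zero, because $e_i(b)t_j(b,c)$ is then symmetric. Its adjoint is
\[
\gamma_1(e_i')=\tfrac38\,e_i\otimes t_i.
\]

Let $\gamma_2$ send $g$ to the projection of the function $(a,b,c)\mapsto g(a+b,c)$. To compute it, fix $c\neq0$, and let $b_s$ be the vector with $\det(b_s,c)=1$ and $\pi(b_s,c)=s$. Then
\begin{equation}\label{eq:sum}
\sum_{a,b}e'_i(a+b,c)\,e_k(a)\,t_j(b,c)=2e_i(c)\big(e_k(b_i-b_j)-e_k(b_i+b_j)\big).
\end{equation}
If $i=j$, then $b_i+b_j=-b_i$. If $\{i,j,l\}=\ZZ/3$, then $b_i-b_j=\pm c$ and $b_i+b_j=-b_l$. Moreover, $e_k(b_s)$ is $e_k(c)$ for $s=k$ and $-e_k(c)$ otherwise. So~\eqref{eq:sum} is $e_i(c)e_k(c)$ times a constant, and its sum over $c$ vanishes for $k\neq i$. For $k=i$, it equals $-2$ if $j=i$, and $4$ if $j\neq i$. We sum over the eight vectors $c$, multiply by $1/27$, and divide by the squared norm $128/27$ of $e_i\otimes t_j$. The result is
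\[
\gamma_2(e'_i)=\tfrac18\,e_i\otimes(2\Delta-3t_i).
\]

The map $\gamma=4(\gamma_1+\gamma_2)$ thus sends $e_i'$ to $e_i\otimes\Delta$, and
\[
2\gamma\gamma^\dagger(f\otimes g)=3\langle\Delta,g\rangle\,f\otimes\Delta.
\]
The self-duality of $Z$ turns this into the required map.
\end{proof}

\subsection{Two invertible summands}

We use the following result of Ravenel and Wilson~\cite{RavenelWilson}, in the form given by Hopkins and Lurie~\cite[Sections~3.4 and~3.5]{HopkinsLurie}. The completed $E$-homology of $K(\FF_3,2)$ is even and free, and in degree zero it is the ring of functions on an \'etale group scheme of order $3$. By means of the cup product $\B\FF_3^2\to K(\FF_3,2)$, this group scheme classifies the alternating $\mathbb G_m$-valued pairings on the $3$-torsion of the formal group.

The Honda formal group is defined over $\FF_3$, so that this group scheme is constant over $\FF_9$, and hence over $E_0$. The algebra $\Loc_{\K(2)}E[K(\FF_3,2)]$ is therefore a product of three copies of $E$. The group $C$ fixes the factor that belongs to the augmentation, so it fixes all three. The projection to one of the other factors is equivariant and defines a class in $R^0(K(\FF_3,2))$. Its pullback $\omega\in R^0(\B\FF_3^2)$ has character $\zeta^{\det(b,c)}$, for a primitive cube root of unity $\zeta\in\Omega$. We put
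\[
\xi=\omega-\omega^{-1}\colon R\longrightarrow Z.
\]
The character of $\xi$ is $(\zeta-\zeta^{-1})\Delta$, and that of $\xi\wedge\xi$ is $-3\Delta\otimes\Delta$.

A \emph{Fourier map} is a finite sum $\sum_kf_k\circ(\id\wedge\xi^{\wedge k})$ with elementary maps $f_k$. Fourier maps are closed under composition and smash products. The character $\chi$ of a Fourier map is a matrix over $\QQ(\zeta)$, and replacing $\xi$ by $-\xi$ gives the complex conjugate $\overline\chi$. In $\chi+\overline\chi$, only the terms with even $k$ remain. Lemma~\ref{lem:determinant} thus has the following consequence.

\begin{corollary}\label{cor:real}
If $\chi$ is the character of a Fourier map, then $(\chi+\overline\chi)\otimes\id_{\mathcal Y}$ is the character of an elementary map.\qed
\end{corollary}

We put $\ell_\pm=\sum_i\zeta^{\pm i}t_i$, so that $\langle\ell_+,\ell_-\rangle=16/3$.

\begin{lemma}\label{lem:lines}
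There are Fourier maps $Z\to Z$ whose characters $\epsilon_+$ and $\epsilon_-=\overline{\epsilon_+}$ are idempotents with images $\Omega\ell_+$ and $\Omega\ell_-$. They split off retracts $L_+$ and $L_-$ of $Z$ which are dual to each other under the pairing. There is an even integer $t$ with $L_\pm\simeq\Sigma^{\pm t}R$.
\end{lemma}

\begin{proof}
The operator
\[
(Ff)(a)=\tfrac16(\zeta-\zeta^{-1})\sum_b\Delta(a,b)f(b)
\]
is the character of a Fourier map, and $F^\dagger=\overline F=-F$. It annihilates even functions. On odd functions it is the Fourier transform $f\mapsto\frac13\sum_b\zeta^{\det(a,b)}f(b)$, which is an involution. So $P=\frac12(F^2+F)$ and $\overline P=P^\dagger$ are orthogonal idempotents of rank two whose sum projects onto the odd functions.

Let $\epsilon$ be the composite of $P\otimes P$ with antisymmetrization. It is an idempotent of rank one, with $\epsilon^\dagger=\overline\epsilon$ and $\epsilon\overline\epsilon=0$. Its image is an $\mathrm{SL}(W)$-stable line in $\mathcal T\oplus\mathcal Y'$ that differs from its conjugate. The representation $\mathcal Y'\cong\mathcal Y$ of $\mathrm{SL}(W)$ is irreducible, and $\mathcal T$ is the sum of three distinct characters, spanned by $\Delta$, $\ell_+$ and $\ell_-$. Thus $\epsilon$ and $\overline\epsilon$ serve as $\epsilon_+$ and $\epsilon_-$, in some order.

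Let $f$ be a map with character $\epsilon_\pm$, and let $L_\pm$ be its telescope. The map from $Z$ to the sum of the telescopes of $f$ and $1-f$ is an equivalence after smashing with $E$, and hence an equivalence. So $L_\pm$ is a retract of $Z$, and $(L_\pm)_0$ is free of rank one. Since $\epsilon_+^\dagger=\epsilon_-$, the pairing $L_+\wedge L_-\to R$ is an equivalence, again because it is one after smashing with $E$. The modules $L_\pm$ are therefore invertible, and they are even suspensions of $R$.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{thm:three}
The elementary abelian group of order $3^8$ does not satisfy the conjecture at $(2,3)$.
\end{theorem}

\begin{proof}
Let $\phi\colon Z\wedge Y\to Y$ be an elementary map whose character sends $g\otimes f$ to the projection to $\mathcal Y$ of the function
\[
b\longmapsto\tfrac13\sum_c\big(g(b+c,c)-g(b-c,c)\big)f(c).
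\]
For $g=\ell_\pm$, the term in brackets is $\pm(\zeta-\zeta^{-1})\zeta^{\pm\pi(b,c)}$ on bases, by~\eqref{eq:shear}, and it is zero elsewhere. It follows that
\begin{equation}\label{eq:eigen}
\phi(\ell_\pm\otimes e_i)=\pm\tfrac43(\zeta-\zeta^{-1})\,\zeta^{\pm i}\,e_i.
\end{equation}
The product of the two eigenvalues at $e_i$ is $16/3=\langle\ell_+,\ell_-\rangle$. Choose generators $\lambda_\pm$ of $(L_\pm)_0$ with $\langle\lambda_+,\lambda_-\rangle=1$. The endomorphisms $\phi(\lambda_\pm\otimes-)$ of $Y_0$ are then inverse to each other, and we denote them by $A^{\pm1}$. They are self-adjoint by~\eqref{eq:eigen}.

The group $C$ acts trivially on the line $(L_+)_0/\mm$. So the reduction of $A$ modulo $\mm$ commutes with $C$, and it is a unit of $\FF_9[C]$ by Lemma~\ref{lem:trace}. The pairing on $Y_0/\mm$ is non-degenerate and $C$-invariant, so that $\sigma^\dagger=\sigma^{-1}$. Self-adjointness now forces
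\[
A\equiv a(1+b\nu)\pmod{\mm},\qquad\nu=1+\sigma+\sigma^2,
\]
with $a,b\in\FF_9$ and $a\neq0$. As $\nu^2=0$, the coefficient of $1$ in $A^j$ is $a^j(1+jb)$ for every integer $j$. One of $1+b$ and $1-b$ is non-zero. After interchanging the roles of $L_+$ and $L_-$ if necessary, we may assume that this coefficient is non-zero for all $j\equiv1$ modulo $3$.

For $j\in\{1,-2,4\}$, let $L^j\simeq\Sigma^{jt}R$ be the retract $L_+$, $L_-^{\wedge2}$ or $L_+^{\wedge4}$ of $Z^{\wedge|j|}$, respectively. The iterate $\phi^{|j|}\colon Z^{\wedge|j|}\wedge Y\to Y$ restricts to a map $L^j\wedge Y\to Y$ which induces $A^j$. By Lemma~\ref{lem:trace}, every map $L^j\wedge Y\to Y$ with this character has trace $\Tr(w)$ for some unit $w\in\pi_{jt}E$. By~\eqref{eq:eigen}, the trace of $A^j$ is a multiple of $1+\zeta^j+\zeta^{2j}=0$. So $\nu w=0$, and Lemma~\ref{lem:transfer} applies.

The case $j=1$ shows that $t\equiv4$ modulo $6$. The numbers $t$, $-2t$ and $4t$ then represent the residues $4$, $10$ and $16$ modulo $18$, in some order. Fix the value of $j$ with $jt\equiv4$ modulo $18$, and put $k=|j|$. For this $j$, all of the traces just considered are non-zero.

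By Corollary~\ref{cor:real}, there is an elementary self-map $\Theta$ of $Z^{\wedge k}\wedge Y$ with character $(\epsilon_+^{\otimes k}+\epsilon_-^{\otimes k})\otimes\id_{\mathcal Y}$. The trace of $\phi^k\circ\Theta$ over $Y$ is an elementary map
\[
\tau\colon R^{\B\FF_3^{2k}}=Z^{\wedge k}\longrightarrow R.
\]
Its character is zero, because $A^k$ and $A^{-k}$ have trace zero. Its restriction to $L^j$ is the trace of a map $L^j\wedge Y\to Y$ which induces $A^j$, and so it is non-zero. By Lemma~\ref{lem:burnside}, the conjecture fails for $\FF_3^{2k}$. This group is a retract of $\FF_3^8$.
\end{proof}

\section{Varieties of finite groups}\label{sec:varieties}

\subsection{The classification}

The following fact is well known in the theory of varieties. We include a proof for completeness.

\begin{lemma}\label{lem:variety}
Let $p$ be odd. A variety which contains a non-abelian $p$-group contains all finite groups of exponent $p$ and class at most two.
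\end{lemma}

\begin{proof}
Let $P$ be a non-abelian $p$-group of least order in the variety. Its proper quotients are abelian, so its commutator subgroup is central of order $p$. As $p$ is odd, the $p$-th power map is an endomorphism of $P$. Choose elements $a,b\in P$ that do not commute, and let $S\leqslant P\times P\times P$ be generated by $(a,a,1)$ and $(b,1,b)$. The $p$-th powers in $S$ are the elements $(a^{pi}b^{pj},a^{pi},b^{pj})$, and the commutator $([a,b],1,1)$ is not among them. The quotient of $S$ by its $p$-th powers is therefore the Heisenberg group of order $p^3$ and exponent $p$. The relatively free group of exponent $p$ and class two on $k\geqslant2$ generators embeds into a product of Heisenberg groups, one for each pair of generators.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geqslant2$, and let $\mathcal V$ be a variety of finite groups which contains a group of order divisible by $p$.
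\begin{enumerate}
\item If all groups in $\mathcal V$ satisfy the conjecture at $(n,p)$, then their Sylow $p$-subgroups are abelian.
\item Assume that $n=2$, or $p=2$, or $2p-2>n^2+n$. Then all groups in $\mathcal V$ satisfy the conjecture at $(n,p)$ if and only if $2p-2>n^2+n$ and their Sylow $p$-subgroups are abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety contains all elementary abelian $p$-groups. For $p=2$, the conjecture therefore fails in $\mathcal V$ by Theorem~\ref{thm:two}, and both statements hold. For odd $p$, the first statement follows from Lemma~\ref{lem:variety} and Theorem~\ref{thm:classtwo}. If $2p-2>n^2+n$, its converse is Theorem~\ref{thm:abelian}. The only case of the second statement that remains is $(n,p)=(2,3)$, and there the conjecture fails in $\mathcal V$ by Theorem~\ref{thm:three}.
\end{proof}

In~\cite{Szymik}, the conjecture is stated for the intersection $\I_n(G)$ of the ideals $\I_{n,p}(G)$ over all primes. In that form, the answer at height two is as follows.

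\begin{corollary}
The inclusion $\J_2(G)\subseteq\I_2(G)$ holds for all groups $G$ in a variety if and only if all of them have order prime to $6$ and abelian Sylow subgroups.
\end{corollary}

\begin{proof}
A group satisfies the conjecture at every prime that does not divide its order. At the other primes, apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The remaining range}

\begin{remark}
Let $n\geqslant3$, and let $p$ be odd with $2p-2\leqslant n^2+n$. The first part of Theorem~\ref{thm:main} and restriction to Sylow subgroups reduce the classification to varieties of abelian $p$-groups. We have not been able to decide these. The proof of Proposition~\ref{prop:injective} meets its first obstruction in filtration $2p-2$. The counterexamples at $(n,p)=(1,2)$ and $(2,3)$ suggest that there are abelian ones whenever $n=p-1$. However, the summands $L_\pm$ of Section~\ref{sec:three} owe their existence to the non-trivial linear characters of $\mathrm{SL}_2(\FF_3)$, and $\mathrm{SL}_{p-1}(\FF_p)$ has no such characters for $p\geqslant5$.
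\end{remark}

\end{document}
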